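\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Transient dynamics for sequence processing neural networks on arbitrary graphs: joint effect of degrees and loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed evolution equation for the local overlaps of a sequence processing network at extensive load. It holds for any fixed number of time steps on directed or undirected graphs with arbitrary loops and degree correlations, under two mild conditions on the degree distribution. Among networks of a given minimum degree, the globally coupled one is shown to be the worst at every time. For sparse undirected random networks, degree heterogeneity raises the capacity, contrary to the known degree-distribution equation. For homogeneous networks we obtain the capacity, and a necessary and sufficient condition for a continuous transition, from the meeting probabilities of two random walks.
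\end{abstract}

\maketitle

\section{Introduction}

How the wiring of a neural network affects its memory is a basic question in the study of complex networks. Real wiring has both a broad degree distribution and many short loops, so a theory of retrieval should handle the two together.

The sequence processing model is an asymmetric variant of the Hopfield network \cite{hopfield,sk}. For global coupling, its dynamics is known from signal-to-noise analysis \cite{amari} and path integrals \cite{during,kawamura}, which give the capacity $0.269$. Random dilution has been treated by the same methods \cite{theumann,zcdil}, and higher-order couplings were added recently \cite{mishima}. We know of no mathematical proof of these equations. Rigorous work on general graphs has given capacity bounds for static patterns \cite{lowe}.

Two papers address sequence dynamics on complex topologies. Chen, Zhang, Yu and Zhang \cite{chen} neglected loops and obtained, for $p$ patterns and degree distribution $P(k)$,
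\begin{equation}\label{old}
m(t+1)=\sum_kP(k)\,\Phi\big(m(t)\sqrt{k/p}\big),\qquad \Phi(y)=\sqrt{\frac2\pi}\int_0^ye^{-x^2/2}dx .
\end{equation}
Zhang and Chen \cite{loop} gave a signal-to-noise theory of loops for networks of nearly constant degree. Combining the two effects was left open in Ref.~\cite{chen}.

In this paper we solve that problem, with a proof for binary patterns and the discontinuous update rule. The solution corrects both earlier theories. Equation (\ref{old}) fails from the second step on undirected graphs with unequal degrees, and the loop coefficients of Ref.~\cite{loop} must be replaced by different ones.

Our method borrows two ideas from the theory of message passing algorithms. One is the expansion of polynomial iterations in trees, whose leading terms are tree-like or cactus diagrams \cite{blm,jones,gorini}. The other is polynomial approximation of the nonlinearity \cite{wang}. What is new is the evaluation of the diagrams for Hebbian couplings on an arbitrary graph, and a stability estimate that needs no relation between the degrees and the network size.

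Section \ref{s2} defines the model. The evolution equation is stated and proved in Section \ref{s3}. Section \ref{s4} applies it to three classes of networks, and Section \ref{s5} concludes.

\section{Model definition}\label{s2}

There are $N$ neurons $s_i=\pm1$ and $p$ patterns $\xi^0,\dots,\xi^{p-1}$, whose entries are independent uniform signs. Pattern indices are taken modulo $p$. The wiring is a deterministic matrix $W=(w_{ij})$ with $w_{ij}\in\{0,1\}$; a random graph is treated by conditioning on it. The parallel dynamics is
\begin{equation}\label{dyn}
s_i(t+1)=\sgn\Big(\sum_jw_{ij}\sum_\mu\xi_i^{\mu+1}\xi_j^\mu s_j(t)\Big),\qquad \sgn0=1 .
\end{equation}
The cue is $s_i(0)=\eta_i\xi_i^0$. The signs $\eta_i$ are independent of each other and of the patterns, and have arbitrary means $m_i(0)\in[-1,1]$.

Let $k_i=\sum_jw_{ij}\ge1$ and $k_i'=\sum_jw_{ji}$ be the in- and out-degrees, and put $\kappa_i=p+k_i+k_i'$. We consider any sequence of networks with $p\to\infty$ such that, for some $\gamma>0$,
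\begin{equation}\label{hyp}
\sup_p\frac1N\sum_i\Big(\frac{\kappa_i}{p}\Big)^{1+\gamma}<\infty,\qquad
\lim_{L\to\infty}\limsup_{p\to\infty}\frac{\#\{i:k_i<p/L\}}{N}=0 .
\end{equation}
Thus typical degrees are of order $p$, which forces $N\to\infty$. Power-law tails with any exponent above 2 are allowed. Nothing is assumed about loops or degree correlations, and $N$ may be arbitrarily large compared with $p$.

\section{Transient dynamics and macroscopic observables}\label{s3}

We follow a vector of local overlaps $m(t)$, a matrix $\Sigma(t)$ describing the crosstalk, and a diagonal matrix of susceptibilities $U(t)$. Starting from $m(0)$ and $\Sigma(0)=pWW^{T}$, define
\begin{align}
b(t)&=Wm(t),\qquad \sigma_i(t)^2=\Sigma_{ii}(t),\qquad y_i(t)=b_i(t)/\sigma_i(t),\nonumber\\
m_i(t+1)&=\Phi(y_i(t)),\qquad U_i(t+1)=\Phi'(y_i(t))/\sigma_i(t),\label{main}\\
\Sigma(t+1)&=W\big[\,pI+U(t+1)\Sigma(t)U(t+1)\,\big]W^{T}.\nonumber
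\end{align}

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (\ref{hyp}). For every fixed $T$ and all deterministic weights $|c_i|\le1$,}
\begin{equation}
\lim_{p\to\infty}\E\Big|\frac1N\sum_ic_i\big[\xi_i^Ts_i(T)-m_i(T)\big]\Big|=0 .
\end{equation}

The choice $c_i=1$ gives the usual overlap. Other choices give the overlap on any macroscopic group of neurons. We first solve a polynomial version of the dynamics, then prove a stability estimate, and finally compare the two dynamics.

\subsection{Normalization}

Multiplying the rows of $W$ by positive numbers changes neither (\ref{dyn}) nor the quantities $m$, $y$ and $U\Sigma U$ in (\ref{main}). In this section we therefore replace $W$ by $A$, with $a_{ij}=w_{ij}/\kappa_i$. Put $Z=\sum_i\kappa_i$, $\nu_i=\kappa_i/Z$ and $\|e\|_q^q=\sum_i\nu_i|e_i|^q$. Then
\begin{equation}\label{A}
0\le a_{ij}\le\frac1p,\qquad\sum_ja_{ij}\le1,\qquad\sum_i\nu_ia_{ij}\le\nu_j .
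\end{equation}
In particular $|b_i(t)|\le1$. Below, $C$ denotes constants independent of $p$ and $N$. By (\ref{hyp}) and H\"older's inequality, $\nu_i\ge1/(CN)$ and $\nu(S)\le C(|S|/N)^{\gamma/(1+\gamma)}$ for every set $S$ of neurons. Since $\sigma_i(t)^2\ge pk_i/\kappa_i^2$, it follows that
\begin{equation}\label{Omega}
\Omega(\delta):=\limsup_{p\to\infty}\sum_i\nu_i\min\Big(1,\frac{2\delta\kappa_i}{\sqrt{pk_i}}\Big)\longrightarrow0\quad(\delta\to0),
\end{equation}
and that $\Omega(\delta)$ bounds the same average with $2\delta/\sigma_i(t)$ in the minimum.

With $D_\mu=\operatorname{diag}(\xi^\mu)$, the local field is $h(t)=Js(t)$, where $J=\sum_\mu D_{\mu+1}AD_\mu$.

\subsection{Polynomial dynamics}

We call $\omega_i=(\eta_i,\xi_i^0,\dots,\xi_i^T)$ the local variables of neuron $i$. The $\xi_i^\mu$ with $T<\mu<p$ are the noise variables. For $0\le t<T$ let $M_t=\{T+1,\dots,p-T-1+t\}$, so that $M_t=M_{t-1}\cup(M_{t-1}+1)$.

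Given odd polynomials $f_1,f_2,\dots$, define $x(0)=s(0)$ and
\begin{equation}\label{poly}
z(t)=\sum_{\mu\in M_t}D_{\mu+1}AD_\mu\,x(t),\qquad g(t)=D_{t+1}b(t)+z(t),\qquad x_i(t+1)=f_{t+1}(g_i(t)).
\end{equation}
Here $b(t)$ is the deterministic vector from (\ref{main}). The only noise variables on which $x(t)$ depends have indices in $M_t$.

Let $G$ denote a standard Gaussian variable or vector, independent of everything else. Define $\tilde m(0)=m(0)$, $Q(0)=I$, $\tilde V(0)=\sqrt pA$, and recursively
\begin{gather}
\tilde X_i(t+1)=f_{t+1}\big(b_i(t)+\tilde v_i(t)\cdot G\big),\qquad
\tilde U_i(t+1)=\E f_{t+1}'\big(b_i(t)+\tilde v_i(t)\cdot G\big),\nonumber\\
\tilde m_i=\E\tilde X_i,\qquad Q_i=\E\tilde X_i^2,\qquad
\tilde V(t+1)=A\big[\sqrt p\,Q(t+1)^{1/2},\ \tilde U(t+1)\tilde V(t)\big].\label{V}
\end{gather}
The matrices $Q$ and $\tilde U$ are diagonal, the bracket joins two matrices side by side, and $\tilde v_i$ is row $i$ of $\tilde V$. For $\tilde\sigma_i=|\tilde v_i|$ this gives
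\begin{equation}\label{paths}
\tilde\sigma_i(t)^2=p\sum_{r=0}^t\sum_j\big[A\tilde U(t)A\tilde U(t-1)\cdots A\tilde U(t-r+1)A\big]_{ij}^2\,Q_j(t-r),
\end{equation}
where the matrix product is $A$ for $r=0$. By (\ref{A}) and induction, $\tilde\sigma_i(t)$ is bounded uniformly in $i$ and $p$.

\medskip\noindent\textbf{Lemma 1.} \emph{Fix $t<T$ and $f_1,\dots,f_t$. Let $Y_i=P_i(z_i(t))$, where the $P_i$ are polynomials of bounded degree whose coefficients are uniformly bounded functions of $\omega_i$. Uniformly in $i$, and in $\rho_l\ge0$ with $\sum_l\rho_l\le1$,}
\begin{gather}
\E Y_i=\E P_i\big(\tilde\sigma_i(t)G\big)+O(1/p),\label{mean}\\
\sum_l\rho_l\,|\mathrm{Cov}(Y_i,Y_l)|\le C\big(1/p+\max_l\rho_l\big).\label{cov}
\end{gather}

\noindent\emph{Proof.} \emph{Expansion.} Substituting (\ref{poly}) repeatedly writes $Y_i$ as a sum over labelings of finitely many ordered rooted trees. Edges point from parent to child. A vertex at depth $d\ge1$ stands for a factor $x(t-d+1)$. It carries a site label and a bounded coefficient that depends on the local variables of that site. The root has site $i$. An edge from site $j$ to site $l$ carries an index $\mu$ in the appropriate set $M_\tau$, and the factor $a_{jl}\xi_j^{\mu+1}\xi_l^\mu$. We attach $\xi_j^{\mu+1}$ to its upper end and $\xi_l^\mu$ to its lower end.

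Group the vertices into \emph{classes} with equal site, and the edge ends into \emph{blocks} with the same noise variable. These two partitions are the \emph{type} of the labeling. There are finitely many types. Join two blocks if they contain the two ends of an edge, and call the connected components \emph{clusters}. Let $n_e,n_s,n_b,n_c$ be the numbers of edges, classes, blocks and clusters.

\emph{Power counting.} A type contributes only if every block has even size, and then $n_b\le n_e$. Form a bipartite multigraph $H$ on the classes and clusters, with one link for each block, joining its class to its cluster. This graph is connected, so
\begin{equation}\label{euler}
n_s+n_c-1\le n_b\le n_e .
\end{equation}
One pattern index determines all the others in its cluster, so there are at most $p^{n_c}$ choices of indices.

To sum over sites, traverse the tree from the root, and select for each nonroot class the edge by which it is first entered. Bound the factors $a_{jl}$ of the unselected edges by $1/p$. Then sum over the classes in reverse order, using $\sum_la_{jl}\le1$. The site sum is at most $p^{-(n_e-n_s+1)}$. Hence a type contributes $O(p^{n_s+n_c-1-n_e})$. This is $O(1/p)$ unless all blocks are pairs and $H$ is a tree. We call such types \emph{leading}.

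\emph{Covariances.} Expand $Y_i$ and $Y_l$ in two trees. Two monomials with no common site are independent. We may thus assume that they share a site, so the joint graph $H$ is connected. Their covariance vanishes unless all joint blocks are even, so (\ref{euler}) holds again.

If the roots are in different classes, only $n_s-2$ edges are selected, and the second root is summed with $\rho_l$. The contribution is $O(p^{n_s+n_c-2-n_e})=O(1/p)$. If the roots are in the same class, then $l=i$ and the contribution is $O(\rho_i)$. This proves (\ref{cov}).

\emph{Leading types.} When all blocks are pairs, each cluster is a closed chain of edges. When $H$ is a tree, this chain is a cycle through distinct classes. Root $H$ at the class of the root vertex, and call the parent of a cluster its \emph{top} class.

Every class can be reached from the root along directed edges. A nonroot class is first entered through an edge of its parent cluster, because $H$ is a tree. So the top is the only possible source of a cycle. The pattern index falls by one along each edge, so a cycle cannot be directed. It therefore consists of two directed paths from the top to a single sink. The two paths have equal length, since their indices agree at both ends.

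It follows that the root class has no incoming edge, a class in the interior of a path has one, and a sink has two. Every nonroot vertex has exactly one incoming edge. Hence the root class and the interior classes are single vertices, while a sink consists of two vertices of equal depth.

The leading types are thus exactly those generated by the following rule. Pair the child edges of the root. Continue each pair along two downward paths of equal length, and merge their last vertices. Apply the same rule to the unused child edges of each interior vertex, and to the pooled child edges of each merged pair.

\emph{Summation.} A leading type has $p^{n_c}(1+O(1/p))$ admissible choices of indices. Different classes have independent local variables, so their coefficients are averaged separately. After this averaging we drop the requirement that different classes have different sites. The added terms have fewer distinct sites, so by the site bound they total $O(1/p)$.

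We show by induction on $t$ that the resulting sum equals $\E P_i(\tilde\sigma_i(t)G)$. Consider one pair of paths of length $r+1$, which carries a factor $p$. At an interior vertex with site $j$ that stands for $x(\tau)$, choosing the child that continues the path differentiates $f_\tau$. By induction, the other children then sum to $\E f_\tau'(\xi_j^\tau b_j+\tilde\sigma_jG)=\tilde U_j(\tau)$, because $f'_\tau$ is even. In the same way the merged pair gives $\E f_{t-r}^2=Q_j(t-r)$. For $r=t$ it gives $x_j(0)^2=1$, which also starts the induction.

Summing over $r$ and the sites on both paths yields (\ref{paths}). A term $z^n$ of $P_i$ has $(n-1)!!$ pairings for even $n$ and none for odd $n$. These are the Gaussian moments, which proves (\ref{mean}). $\square$

\subsection{Stability}

The usual operator norm of $J$ need not be bounded when $N$ is very large. A weaker norm is enough. Put $\beta=\gamma/(2+2\gamma)$ and $q=2/\beta>2$.

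\medskip\noindent\textbf{Lemma 2.} \emph{The random variable $K=\sup_{\|e\|_q\le1}\|Je\|_1$ satisfies $\E K\le C$.}

\medskip
We use three standard inequalities, with $\epsilon_i$ independent uniform signs.
\begin{itemize}
\item Symmetrization \cite{lt}: for independent processes $X_i(e)$, $\E\sup_e|\sum_i(X_i-\E X_i)|\le2\E\sup_e|\sum_i\epsilon_iX_i|$.
\item Contraction \cite{lt}: for a bounded set of real vectors $a$, $\E\sup_a|\sum_i\epsilon_i|a_i||\le2\E\sup_a|\sum_i\epsilon_ia_i|$.
\item Concentration \cite{blm13}: a convex 1-Lipschitz function of independent signs exceeds its mean by $x$ with probability at most $e^{-x^2/8}$.
\end{itemize}

\noindent\emph{Proof.} Split the pattern indices into three sets $I$ with $I\cap(I+1)=\emptyset$. It suffices to treat the part of $J$ with $\mu\in I$. The vectors $\zeta_j=(\xi_j^\mu)_{\mu\in I}$ and $\zeta_i'=(\xi_i^{\mu+1})_{\mu\in I}$ are all independent. Put $u_i(e)=\sum_jw_{ij}e_j\zeta_j$ and $F(e)=\sum_i|u_i(e)|$, with the Euclidean norm.

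Conditionally on $\zeta$, symmetrization and contraction give
\begin{equation}\label{sym}
\E\sup_e\sum_i|\zeta_i'\cdot u_i(e)|\le\E\sup_eF(e)+4\,\E\sup_e\Big|\sum_je_jB_j\Big|,\qquad B_j=\sum_iw_{ij}\,\zeta_i'\cdot\zeta_j .
\end{equation}
All suprema are over $\|e\|_q\le1$. We must bound the right side by $CZ$. Since $\E B_j^2\le pk_j'\le\kappa_j^2$ and $\|e\|_2\le1$, the last term is at most $4Z$ by the Cauchy--Schwarz inequality.

For a set $S$ of $n$ neurons, let $\kappa_S=\max_{j\in S}\kappa_j$. Then
\[
\E F(1_S)\le\sum_i\Big(p\sum_{j\in S}w_{ij}\Big)^{1/2}\le\sqrt{Npn\kappa_S}.
\]
Moreover, $F(1_S)$ is a convex function of $\zeta$ with Lipschitz constant at most $\kappa_S\sqrt n$. Let $\Gamma\ge1$ be the smallest number such that, for all nonempty $S$,
\begin{equation}\label{sets}
F(1_S)\le\sqrt{Npn\kappa_S}+\Gamma\kappa_Sn\sqrt{\ln(eN/n)} .
\end{equation}
There are at most $(eN/n)^n$ sets of size $n$. Concentration gives $\Pr(\Gamma>x)\le\sum_{n\ge1}e^{-n(x^2/8-1)}$ for $x\ge3$, so $\E\Gamma\le C$.

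Order any set $S$ by decreasing $\kappa_j$, and cut it into groups with ranks in $[2^a,2^{a+1})$, $a=0,1,\dots$. Group $a$ has at most $2^a$ members. By (\ref{hyp}), they satisfy $\kappa_j\le Cp(N/2^a)^{1/(1+\gamma)}$. For this group, (\ref{sets}) is therefore at most $C\Gamma Np(2^a/N)^\beta$. As $F$ is a seminorm, summing over the groups gives
\[
F(1_S)\le C\Gamma Np\,(|S|/N)^\beta .
\]
Finally, write $e=\int_0^\infty(1_{\{e>x\}}-1_{\{e<-x\}})\,dx$. The fraction of neurons with $|e_j|>x$ is at most $\min(1,Cx^{-q})$, and $q\beta=2$. Hence $F(e)\le C\Gamma Np\le C\Gamma Z$. $\square$

\subsection{Proof of the evolution equation}

Put $V(0)=\sqrt pA$ and $V(t+1)=A[\sqrt pI,\ U(t+1)V(t)]$, so that $\Sigma=VV^T$. With $v_i$ the rows of $V$, define
\[
X_i(t+1)=\sgn\big(b_i(t)+v_i(t)\cdot G\big),\qquad d_i(t)^2=\E\big(\tilde X_i(t)-X_i(t)\big)^2,\qquad d_i(0)=0 .
\]
Gaussian integration by parts gives $\E[GX_i(t+1)]=U_i(t+1)v_i(t)$, and likewise for the quantities with a tilde. Consequently $|\tilde m_i-m_i|$, $|Q_i^{1/2}-1|$ and $|\tilde U_i(t)\tilde v_i(t-1)-U_i(t)v_i(t-1)|$ are all at most $d_i(t)$. From (\ref{A}) and Jensen's inequality,
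\begin{equation}\label{close}
\|A\tilde m(t)-b(t)\|_2\le\|d(t)\|_2,\qquad\sum_i\nu_i|\tilde v_i(t)-v_i(t)|^2\le2\|d(t)\|_2^2 .
\end{equation}

We claim that for every $t\le T$ and $\varepsilon>0$ there are odd polynomials $f_1,\dots,f_t$ such that
\begin{equation}\label{claim}
\limsup_{p\to\infty}\Big[\big(\E\|s(t)-x(t)\|_q^q\big)^{1/q}+\|d(t)\|_2\Big]\le\varepsilon .
\end{equation}
This is trivial for $t=0$. Suppose it holds at some $t<T$. Fix $\delta>0$ and $\varepsilon>0$, and take the corresponding $f_1,\dots,f_t$.

\emph{The fields are close.} We have
\begin{equation}\label{diff}
h(t)-g(t)=J\big(s(t)-x(t)\big)+\sum_{\mu\notin M_t}D_{\mu+1}\big[AD_\mu x(t)-\delta_{\mu t}\,b(t)\big],
\end{equation}
and the sum has at most $2T+1$ terms. If $\mu>\max M_t$, then $\xi^\mu$ is independent of $x(t)$. By (\ref{A}) and (\ref{mean}), each entry of $AD_\mu x(t)$ then has mean square $O(1/p)$.

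If $\mu\le T$, apply Lemma 1 to $Y_j=\xi_j^\mu x_j(t)$ with $\rho_l=a_{il}$; for $t=0$ use independence directly. Entry $i$ of $AD_\mu x(t)$ has variance $O(1/p)$ and mean $\delta_{\mu t}(A\tilde m(t))_i+O(1/p)$. By (\ref{close}), the sum in (\ref{diff}) has expected $\|\cdot\|_1$ norm at most $\varepsilon+o(1)$.

For the first term of (\ref{diff}), use Lemma 2, the bound $\min(1,x)\le\sqrt x$ and the Cauchy--Schwarz inequality. Together these estimates give
\begin{equation}\label{third}
\E\sum_i\nu_i\min\Big(1,\frac{|h_i(t)-g_i(t)|}{\delta}\Big)\le\sqrt{C\varepsilon/\delta}+\varepsilon/\delta+o(1),
\end{equation}
where $C$ does not depend on the polynomials.

\emph{The next polynomial.} Let $\psi(x)=\max(-1,\min(1,x/\delta))$ and $\chi(x)=\max(0,\min(1,2-|x|/\delta))$. For any bounded continuous $\psi$, the quantity $\sup_xe^{-|x|}|f(x)-\psi(x)|$ can be made arbitrarily small by a polynomial $f$ \cite{lubinsky}. Since $\psi$ is odd, we may take $f$ odd. As $b_i$ and $\tilde\sigma_i$ are bounded, we can choose $f_{t+1}=f$ with $\E|f-\psi|^q(b_i+\tilde\sigma_iG)\le\delta$ for all $i$ and $p$. For all real $h$ and $g$,
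\begin{equation}\label{point}
|\sgn h-f(g)|\le|f-\psi|(g)+2\chi(g)+2\min\big(1,|h-g|/\delta\big).
\end{equation}

By (\ref{mean}), every moment of $\xi_i^{t+1}g_i(t)$ differs from that of $b_i+\tilde\sigma_iG$ by $o(1)$, uniformly in $i$. The same then holds for the expectation of any continuous function of polynomial growth. To see this, pass to a subsequence along which $(b_i,\tilde\sigma_i)$ converges, and use the method of moments. Both $|f-\psi|$ and $\chi$ are even, so the sign $\xi_i^{t+1}$ plays no role.

Now take the $q$th power of (\ref{point}) and average it with $\E\sum_i\nu_i$. Up to constant factors, the first term gives at most $\delta+o(1)$, and the third is bounded by (\ref{third}). For the second, note that $\chi$ is $1/\delta$-Lipschitz and that $\E\chi(b_i+\sigma_iG)\le\min(1,2\delta/\sigma_i)$. By (\ref{Omega}) and (\ref{close}), this term gives at most $\Omega(\delta)+\sqrt2\varepsilon/\delta+o(1)$.

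The same bounds apply to the pair $h=b_i+v_i\cdot G$, $g=b_i+\tilde v_i\cdot G$, with (\ref{close}) in place of (\ref{third}). Therefore
\[
\limsup_{p\to\infty}\Big[\E\|s(t+1)-x(t+1)\|_q^q+\|d(t+1)\|_2^q\Big]\le C\Big[\delta+\Omega(\delta)+\frac\varepsilon\delta+\sqrt{\frac\varepsilon\delta}\Big],
\]
again with $C$ independent of the polynomials. Choosing first $\delta$ and then $\varepsilon$ small proves (\ref{claim}) at $t+1$.

\emph{Conclusion.} By Lemma 1 with $\rho_l=1/N$, the difference $N^{-1}\sum_ic_i[\xi_i^Tx_i(T)-\tilde m_i(T)]$ tends to zero in mean square. By (\ref{claim}) and $1/N\le C\nu_i$, replacing $x$ by $s$ and $\tilde m$ by $m$ costs at most $C\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, Theorem 1 follows. $\square$

\section{Applications to network topologies}\label{s4}

Let $R_{ij}=w_{ij}/k_i$ be the transition matrix of the random walk that moves from a neuron to one of its inputs. We may use $R$ in place of $W$ in (\ref{main}). As is customary, capacities refer to the limit $p\to\infty$ followed by $t\to\infty$.

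\subsection{Globally coupled networks}

For $w_{ij}=1$, $\alpha=p/N$ and a uniform cue $m_0>0$, Eq.~(\ref{main}) becomes
\begin{equation}\label{full}
y(0)=\frac{m_0}{\sqrt\alpha},\qquad y(t+1)=\frac{\Phi(y(t))}{\sqrt{\alpha+\Phi'(y(t))^2}},\qquad m^{\rm gl}(t+1)=\Phi(y(t)).
\end{equation}
This is the recursion of Refs.~\cite{amari,kawamura}, with capacity $0.269$ \cite{during}. Theorem 1 proves it, and also shows that it is extremal. The opposite extreme is the recursion for extreme dilution \cite{dgz}, $m^{\rm ex}(t+1)=\Phi(m^{\rm ex}(t)/\sqrt\alpha)$ with $m^{\rm ex}(0)=m_0$, whose capacity is $2/\pi$.

\medskip\noindent\textbf{Corollary 1.} \emph{Let $m_i(0)=m_0>0$. If all $k_i\ge p/\alpha$, then $m_i(t)\ge m^{\rm gl}(t)$ for all $i$ and $t$. If all $k_i\le p/\alpha$, then $m_i(t)\le m^{\rm ex}(t)$ for all $i$ and $t$.}

\medskip\noindent\emph{Proof.} Use the normalization $R$. Suppose $y_j(t)\ge y(t)$ for all $j$, as is true at $t=0$. Then $b_i(t+1)\ge\Phi(y(t))$. Also $|U_j(t+1)v_j(t)|=\Phi'(y_j(t))\le\Phi'(y(t))$, so
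\[
\sigma_i(t+1)^2=\frac p{k_i}+\Big|\sum_jR_{ij}U_j(t+1)v_j(t)\Big|^2\le\alpha+\Phi'(y(t))^2 .
\]
Thus $y_i(t+1)\ge y(t+1)$. The upper bound follows by induction from $\sigma_i^2\ge p/k_i\ge\alpha$. $\square$

\medskip
In particular, every network satisfying (\ref{hyp}) with constant in-degree $k$ has a capacity $p/k$ between $0.269$ and $2/\pi$, whatever its loops.

\subsection{Random networks}

Loops can be neglected when two independent two-step walks from the same neuron rarely end at the same place:
\begin{equation}\label{sparse}
\frac pN\sum_{i,j}(R^2)_{ij}^2\longrightarrow0 .
\end{equation}
Under this condition, with an error that vanishes on average over $i$,
\begin{equation}\label{local}
m_i(t+1)=\Phi\Big(\frac{\sum_jw_{ij}m_j(t)}{\sqrt{pk_i}}\Big)+o(1).
\end{equation}

To prove this, return to the normalization $A$. Let $\Delta(t)=\sum_i\nu_i|\sum_ja_{ij}U_j(t)v_j(t-1)|^2$ be the mean loop part of the variance, with $\Delta(0)=0$. Split the inner sum according to whether $\sigma_j(t-1)<\delta$. For these $j$ use $|U_jv_j|\le1$. For the others use $U_j\le1/\delta$ and the nonnegativity of all entries. By (\ref{A}),
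\[
\Delta(t)\le2\Omega(\delta)+\frac2{\delta^2}\Big[\sum_i\nu_i\,p\sum_j(A^2)_{ij}^2+\Delta(t-1)\Big]+o(1).
\]
The quantity $p\sum_j(A^2)_{ij}^2$ is at most 1, and its average tends to zero by (\ref{sparse}). Induction gives $\Delta(t)\to0$. Together with (\ref{Omega}), this proves (\ref{local}).

We now specialize to uncorrelated networks, defined as follows. With $\bar k$ the mean degree, $p/\bar k\to\alpha$, and the distribution of $x=k_i/\bar k$ tends to $P$. For all but $o(N)$ neurons, the distribution of $k_j/\bar k$ among their inputs tends to a common law $\hat P$. For a uniform cue $\hat m(0)=m_0$, induction in (\ref{local}) gives the limiting overlap
\begin{equation}\label{hat}
m(t+1)=\int P(dx)\,\Phi\big(\hat m(t)\sqrt{x/\alpha}\big),\qquad
\hat m(t+1)=\int\hat P(dx)\,\Phi\big(\hat m(t)\sqrt{x/\alpha}\big).
\end{equation}

If $\hat P=P$, as for unrelated in- and out-degrees, this is Eq.~(\ref{old}). In an undirected network, however, counting edge ends gives $\hat P(dx)=xP(dx)$. Unless $P$ is a point mass, $\hat m(1)>m(1)$ for $m_0>0$, so the true $m(2)$ is strictly larger than Eq.~(\ref{old}) predicts.

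The map for $\hat m$ is increasing and concave, so it has a positive fixed point exactly when its slope at zero exceeds 1. For undirected networks,
\begin{equation}
\alpha_c=\frac2\pi\langle x^{3/2}\rangle^2\ge\frac2\pi,\qquad\text{whereas Eq.~(\ref{old}) gives}\qquad\frac2\pi\langle x^{1/2}\rangle^2\le\frac2\pi .
\end{equation}
For the density $P(x)=1/(2x^3)$ on $x\ge1/2$, the two values are $4/\pi$ and $16/(9\pi)$. Similar gains from hubs were found for static patterns by replica and cavity methods \cite{castillo,neri}. For graphs that satisfy (\ref{sparse}) but have degree correlations, Eq.~(\ref{local}) should be used instead of (\ref{hat}).

\subsection{Homogeneous networks with loops}

Suppose that, uniformly in $i$ and for each $r\ge0$,
\begin{equation}
\frac p{k_i}\to\alpha,\qquad k_i\sum_j(R^{r+1})_{ij}^2\to\ell_r .
\end{equation}
Thus $\ell_r/k$ is the probability that two independent walks from a neuron coincide after $r+1$ steps. We have $\ell_0=1$ and $0\le\ell_r\le1$. For a uniform cue, induction in (\ref{main}) shows that $m_i$, $U_i$ and $\sigma_i$ have limits independent of $i$, with
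\begin{equation}\label{hom}
\sigma(t)^2=\alpha\sum_{r=0}^t\ell_r\prod_{\tau=t-r+1}^tU(\tau)^2 .
\end{equation}

Reference \cite{loop} proposed a formula of this form with a coefficient $L_r$ in place of $\ell_r$. There $L_r$ is the probability that a path closes into a loop of $r+2$ edges, so $L_1$ is the clustering coefficient. On an undirected regular graph, $\ell_r=\lim k(R^{2r+2})_{ii}=L_{2r}$.

The two formulas agree for complete graphs and for dense random graphs with connection probability $c$, where $L_r=\ell_r=c$ for $r\ge1$. In general they differ. The ring lattice has $L_1=3/4$ but $\ell_1=2/3$. The balanced complete bipartite graph has no triangles, yet it has $\ell_r=1$ and behaves like the complete graph. The first loop correction comes from quadrangles.

Equation (\ref{hom}) has unbounded memory, but its long-time limit can be found exactly. Define
\begin{equation}
\theta(y)=\frac{y\Phi'(y)}{\Phi(y)},\qquad\Lambda(x)=\sum_{r\ge0}\ell_rx^r,\qquad
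\mathcal A(y)=\frac{\Phi(y)^2}{y^2\Lambda(\theta(y)^2)} .
\end{equation}

\noindent\textbf{Theorem 2.} \emph{For $m(0)=1$, the overlap decreases to $m_f=\Phi(y_f)$. Here $y_f$ is the largest $y>0$ with $\mathcal A(y)\ge\alpha$, and $y_f=0$ if there is none. The capacity is therefore $\alpha_c=\sup_{y>0}\mathcal A(y)$. The final overlap tends to zero as $\alpha\uparrow\alpha_c$ if and only if}
\begin{equation}\label{crit}
\sum_{r\ge1}(2r-1)\,\ell_r\le1 ,
\end{equation}
\emph{and in that case $\alpha_c=2/(\pi\sum_{r\ge0}\ell_r)$.}

\medskip\noindent\emph{Proof.} The series $1/\theta=\sum_{n\ge0}y^{2n}/(2n+1)!!$ shows that $\theta$ decreases from 1 to 0. We have $U(\tau)=\theta(y(\tau-1))\,m(\tau)/m(\tau-1)$, so the product in (\ref{hom}) telescopes. With $y(\tau)=\infty$ for $\tau<0$,
\begin{equation}
\frac1{y(t)^2}=\alpha\sum_{r\ge0}\ell_r\,\frac{\theta(y(t-1))^2\cdots\theta(y(t-r))^2}{\Phi(y(t-r-1))^2}.
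\end{equation}
Thus $y(t)$ is a nondecreasing function of each earlier value. By induction, the sequence $y(t)$ is nonincreasing and stays above every $y$ with $\mathcal A(y)\ge\alpha$. If its limit is positive, dominated convergence shows that the limit solves $\mathcal A(y)=\alpha$. This identifies $y_f$.

Write $\mathcal A=(2/\pi)\lambda^2/\Lambda(\theta^2)$, where $\lambda(y)=\Phi(y)/(y\Phi'(0))$. Then $\mathcal A(0+)=2/(\pi\Lambda(1))$ and $\mathcal A(\infty)=0$. The transition is continuous exactly when $\mathcal A(y)<\mathcal A(0+)$ for all $y>0$. Condition (\ref{crit}) says that $2\Lambda'(1)\le\Lambda(1)<\infty$.

Suppose (\ref{crit}) fails. If $\Lambda(1)=\infty$, then $\mathcal A(0+)=0$. Otherwise, the expansions $\lambda^2=1-y^2/3+O(y^4)$ and $\theta^2=1-2y^2/3+O(y^4)$ show that $\mathcal A(y)>\mathcal A(0+)$ for small $y$. In both cases the transition is discontinuous.

Suppose (\ref{crit}) holds. Convexity gives $\Lambda(x)\ge\Lambda(1)(1+x)/2$ on $[0,1]$. It is therefore enough to show that $(1+\theta^2)/\lambda^2$, which equals 2 at $y=0$, is strictly increasing. Put $n=1/\theta-1$. From $y\theta'=\theta(1-\theta-y^2)$ and $y\lambda'=\lambda(\theta-1)$ we obtain
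\[
y\frac d{dy}\frac{1+\theta^2}{\lambda^2}=\frac{2\theta^2}{\lambda^2}\big[\Psi(n)-y^2\big],\qquad
\Psi(n)=n(1+n)+\frac{2n}{1+n}=3n-n^2\frac{1-n}{1+n}.
\]
The function $\Psi$ is increasing, and $n\ge n_0=y^2/3+y^4/15$. Since $n_0\le(y^2/3)(1+n_0)$, we have $n_0^2(1-n_0)/(1+n_0)\le y^4/9$. Hence $\Psi(n)-y^2\ge y^4/5-y^4/9>0$. $\square$

\medskip
For $\ell_r=1$, Theorem 2 gives $\alpha_c=\max_y[\Phi(y)^2/y^2-\Phi'(y)^2]$, the known value $0.269$. A dense random graph has a discontinuous transition for every $c>0$.

As a last example, connect each site of a large $d$-dimensional periodic lattice to all sites in a cube centered on it. Let the side of the cube diverge while remaining small compared with the lattice. Then $\ell_r=B_{2r+2}^{\,d}$, where $B_n$ is the density at zero of a sum of $n$ independent uniform variables on $[-1/2,1/2]$. For $r\ge1$ we have $B_{2r+2}\le2/3$, and $B_{2r+2}\sim\sqrt{3/(\pi r)}$ as $r\to\infty$. The sum in (\ref{crit}) therefore diverges for $d\le4$ and tends to zero as $d\to\infty$. The transition is discontinuous in dimensions up to four and continuous in all sufficiently high dimensions, although $\bar k/N\to0$ throughout.

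\section{Summary and concluding remarks}\label{s5}

We have proved that Eq.~(\ref{main}) describes the transient dynamics of sequence processing networks on every graph sequence satisfying the degree conditions (\ref{hyp}). Degrees and loops enter together through one matrix recursion. It contains the globally coupled and diluted theories as special cases. It also gives the range of validity of Eq.~(\ref{old}), sharp bounds valid for all wirings, and the capacity and order of the transition for homogeneous networks.

The theorem concerns a fixed number of steps at diverging degree, and it gives no rate of convergence. It does not control a complete cycle of $p$ steps, nor error-free recall, which is studied in Ref.~\cite{chaudhry}. Extending Eq.~(\ref{main}) to times of order $p$ remains open.

\begin{thebibliography}{99}
\bibitem{hopfield} J. J. Hopfield, Proc. Natl. Acad. Sci. USA \textbf{79}, 2554 (1982).
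\bibitem{sk} H. Sompolinsky and I. Kanter, Phys. Rev. Lett. \textbf{57}, 2861 (1986).
\bibitem{amari} S. Amari, Proc. IEEE Conference on Neural Networks \textbf{1}, 633 (1988).
\bibitem{during} A. D\"uring, A. C. C. Coolen, and D. Sherrington, J. Phys. A \textbf{31}, 8607 (1998).
\bibitem{kawamura} M. Kawamura and M. Okada, J. Phys. A \textbf{35}, 253 (2002).
\bibitem{theumann} W. K. Theumann, Physica A \textbf{328}, 1 (2003).
\bibitem{zcdil} P. Zhang and Y. Chen, arXiv:cond-mat/0611313.
\bibitem{mishima} M. Mishima, A. Sakata, and K. Mimura, arXiv:2609.13987.
\bibitem{lowe} M. L\"owe and F. Vermet, arXiv:1303.4542.
\bibitem{chen} Y. Chen, P. Zhang, L. Yu, and S. Zhang, Phys. Rev. E \textbf{77}, 016110 (2008).
\bibitem{loop} P. Zhang and Y. Chen, arXiv:cond-mat/0703405.
\bibitem{blm} M. Bayati, M. Lelarge, and A. Montanari, Ann. Appl. Probab. \textbf{25}, 753 (2015).
\bibitem{jones} C. Jones and L. Pesenti, arXiv:2404.07881.
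\bibitem{gorini} N. Gorini, C. Jones, D. Kunisky, and L. Pesenti, arXiv:2604.11729.
\bibitem{wang} T. Wang, X. Zhong, and Z. Fan, arXiv:2206.13037.
\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces} (Springer, 1991), Lemma 6.3 and Theorem 4.12.
\bibitem{blm13} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013), Theorem 6.10.
\bibitem{lubinsky} D. S. Lubinsky, Surv. Approx. Theory \textbf{3}, 1 (2007), Section 1.
\bibitem{dgz} B. Derrida, E. Gardner, and A. Zippelius, Europhys. Lett. \textbf{4}, 167 (1987).
\bibitem{castillo} I. P\'erez Castillo, B. Wemmenhove, J. P. L. Hatchett, A. C. C. Coolen, N. S. Skantzos, and T. Nikoletopoulos, J. Phys. A \textbf{37}, 8789 (2004).
\bibitem{neri} I. Neri and D. Boll\'e, arXiv:0905.3260.
\bibitem{chaudhry} H. T. Chaudhry, J. A. Zavatone-Veth, D. Krotov, and C. Pehlevan, arXiv:2306.04532.
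\end{thebibliography}

\end{document}
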